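\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exs}{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Xirr}{X^{\mathrm{irr}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\tp}{^{\mathsf{t}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}
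\DeclareMathOperator{\Cores}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title[Azumaya algebras and the Fox--Milnor condition]{Azumaya algebras, Dehn surgery, and the Fox--Milnor condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinburg, Reid and Stover gave a condition on the Alexander polynomial $\Delta_K$ of a hyperbolic knot under which the canonical quaternion algebra extends to an Azumaya algebra over the canonical component. We count the ramification of this algebra modulo $2$, at roots of any multiplicity and at arbitrary singular points. This gives a more general extension theorem and a converse, both governed by the Fox--Milnor condition for $\Delta_K(t^2)$, and a reciprocity law in the Brauer group. The proof also shows that, for every knot, every root of $\Delta_K$ gives a limit of irreducible characters. Finally, under a hypothesis satisfied by all hyperbolic two-bridge knots, we determine up to a finite set the primes that ramify in orbifold Dehn surgeries. They are finite in number if the algebra extends and have positive density otherwise.
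\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
%%%%%%%%%%%%%%%%%%%%

Let $K \subset S^3$ be a hyperbolic knot. Each hyperbolic Dehn surgery $N$ on $K$ determines a number field $k_N$ and a quaternion algebra $A_N$ over it. Chinburg, Reid and Stover \cite{CRS} studied these algebras as specializations of a single quaternion algebra over the canonical component of the character variety, and found that its ramification is constrained by the roots of the Alexander polynomial. The purpose of this paper is to show how the ramification depends on the \emph{multiplicities} of those roots, and to determine what it implies for the algebras $A_N$.

We first fix notation, allowing $K$ to be any knot. Let $\Gamma$ be the knot group, $X$ its $\SL_2$ character variety, regarded as a reduced scheme over $\Q$, and $\Xirr$ the closure of the set of irreducible characters. Write $T$ for the trace of a meridian $\mu$. A \emph{character curve} is a closed curve $C \subset X$, irreducible over $\Q$, that contains an irreducible character. It has a smooth projective model $\wt{C}$, and a canonical quaternion algebra $A_C$ over its function field $\Q(C)$. We say that $A_C$ is \emph{ramified} at a point of $\wt{C}$ if it does not extend to an Azumaya algebra there, and that $A_C$ \emph{extends} if it is the generic fiber of an Azumaya algebra over $\wt{C}$. When $K$ is hyperbolic, the \emph{canonical component} is the character curve through a lift of the holonomy.

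Normalize the Alexander polynomial by $\Delta_K(t) = \Delta_K(t^{-1})$ and $\Delta_K(1) = 1$. By a \emph{root} we will mean a root $w$ of $\Delta_K(t^2)$. We write $m(w)$ for its multiplicity and $\chi_w$ for the character of the abelian representation $\mu \mapsto \diag(w, w^{-1})$. Call $w$ \emph{symmetric} if $\Q(w) \neq \Q(w + w^{-1})$, or equivalently if $w$ and $w^{-1}$ are Galois conjugate. In this language, the extension theorem of Chinburg, Reid and Stover \cite[Thm.\ 1.2]{CRS} says that $A_C$ extends for the canonical component provided that:

\medskip

\noindent $(\star)$ there are no symmetric roots.

\medskip

\noindent They prove the converse when $\Xirr = C$ and all roots are simple \cite[Thm.\ 4.6]{CRS}, and they raise the problem of multiple roots and the singularities these produce. Miller \cite{Miller} obtained analogous results for once-punctured torus bundles. The following pair of knots shows that multiplicities matter.

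\begin{exs}
The knot $5_2$ has Alexander polynomial $2t - 3 + 2t^{-1}$, and the two-bridge knot $K(49,23)$ has Alexander polynomial $(2t - 3 + 2t^{-1})^2$. For both knots every root is symmetric, $\Xirr$ is the canonical component, and the reducible characters are smooth points of it. We will see that a quarter of all primes ramify in orbifold surgeries on $5_2$, while only finitely many do so for $K(49,23)$.
\end{exs}

The condition that separates these knots is:

\medskip

\noindent (FM) $\Delta_K(t^2) = f(t) f(t^{-1})$ for some $f \in \Z[t]$.

\medskip

\noindent By unique factorization, (FM) says that every symmetric root has even multiplicity. Thus it is weaker than $(\star)$, and by Fox--Milnor \cite{FoxMilnor} it holds for every slice knot. We call $\Xirr$ \emph{unibranch} at a point if its complex analytic germ there is irreducible, as it is at a smooth point. We prove the following in \S\ref{sec:Proofs}.

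\begin{thm}\label{thm:Main}
Let $K$ be a hyperbolic knot with canonical component $C$.
\begin{enumerate}
\item If \textup{(FM)} holds and $\Xirr$ is unibranch at $\chi_w$ for every symmetric root $w$, then $A_C$ extends.
\item If $\Xirr = C$ and $A_C$ extends, then \textup{(FM)} holds.
\item More precisely, let $w$ be a symmetric root such that no component of $\Xirr$ other than $C$ contains $\chi_w$. Then the number of points of $\wt{C}(\C)$ above $\chi_w$ at which $A_C$ is ramified is congruent to $m(w)$ modulo $2$.
\end{enumerate}
\end{thm}

Part (1) contains \cite[Thm.\ 1.2]{CRS}, which is the case of no symmetric roots. Parts (2) and (3) make no assumption on multiplicities or singularities, and (2) contains the converse in \cite[Thm.\ 4.6]{CRS}. If all character curves are taken into account, then no hypothesis on the knot is needed.

\begin{thm}\label{thm:AllKnots}
Let $K$ be any knot in $S^3$ and $w$ be any root of $\Delta_K(t^2)$.
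\begin{enumerate}
\item There is a character curve through $\chi_w$. In particular, $\chi_w$ is a limit of irreducible characters.
\item If $w$ is symmetric and $m(w)$ is odd, then there is a character curve $C$ such that $A_C$ is ramified at a point above $\chi_w$.
\end{enumerate}
Consequently, if $A_C$ extends for every character curve $C$, then \textup{(FM)} holds.
\end{thm}

Part (1) is the converse to the classical fact, going back to Burde \cite{Burde} and de Rham \cite{deRham}, that a reducible limit of irreducible characters comes from a root. It was proved for simple roots by Heusener, Porti and Su\'arez Peir\'o \cite{HPS}, following Frohman and Klassen \cite{FK}. For roots on the unit circle at which the signature jumps, it follows from the $\SU(2)$ results of Herald \cite{Herald} and Heusener--Kroll \cite{HK}. See Dunfield--Rasmussen \cite{DR} and Liu \cite{Liu} for $\SL_2(\R)$. We are not aware of an earlier proof for arbitrary roots.

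The local counts fit together into a formula for the Brauer classes. Let $\delta_K \in \Z[T]$ be the polynomial with $\delta_K(t + t^{-1}) = \Delta_K(t^2)$. For a character curve $C$ that is a component of $X$, let $m_C$ be its multiplicity in the representation scheme (see \S\ref{ssec:Basics}).

\begin{thm}\label{thm:Reciprocity}
Suppose that $T : X \to \mathbb{A}^1$ has finite fibers. Then in $\Br(\Q(T))$,
\[
\sum_{C} m_C \Cores_{\Q(C)/\Q(T)} [A_C] = \left[ \left( \frac{T^2 - 4\, ,\, \delta_K(T)}{\Q(T)} \right) \right],
\]
where $C$ runs over the components of $\Xirr$.
\end{thm}

The hypothesis holds when the knot complement contains no closed essential surface, by \cite{CS} and \cite[Thm.\ 2.0.3]{CGLS}. The right side is a concordance invariant, and it vanishes exactly when (FM) holds. At the real place, the formula is the reduction modulo $2$ of the relation between the Casson--Lin invariant and the signature \cite{Lin, HK}, and it supplies an $\ell$-adic counterpart for each prime $\ell$. For twist knots, a closely related norm computation appears in work of Rouse \cite{Rouse2}.

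We now return to surgeries. As in \cite{Rouse1, Rouse2}, surgery coefficients $(p,q)$ need not be coprime, so $N$ may be an orbifold. Let $S_K$ be the set of rational primes lying under a finite place at which some $A_N$ ramifies. By \cite[Thm.\ 1.4]{CRS}, condition $(\star)$ confines this ramification to finitely many primes when the canonical component $C$ has field of constants $\Q$. In the other direction, \cite[Conj.\ 6.7]{CRS} predicts infinitely many primes when $A_C$ does not extend. Rouse proved that $S_K$ is infinite for the knot $7_4$ \cite{Rouse1} and for an infinite family of twist knots \cite{Rouse2}.

A closed point $P \in \wt{C}$ at which $A_C$ is ramified lies above some $\chi_w$, and $w$ is quadratic over the residue field $\Q(P)$. Let $\Sigma_K$ be the set of primes $\ell$ such that, for some ramified point $P$, a prime of $\Q(P)$ above $\ell$ is inert in $\Q(P)(w)$. This set is empty if $A_C$ extends. Otherwise it has positive density, by the Chebotarev theorem. Let $M$ and $L$ be the eigenvalues of the meridian and longitude, regarded as functions on a double cover $D$ of a geometric component of $C$ (see \S\ref{ssec:Eigen}), and consider the condition:

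\medskip

\noindent $(\dagger)$ there is no $e \geq 2$ such that $M$ and $L$ are both $e$-th powers in $\C(D)$.

\medskip

\noindent For instance, $(\dagger)$ holds if the orders of the zeros and poles of $M$ and $L$ have no common factor.

\begin{thm}\label{thm:Dehn}
Let $K$ be a hyperbolic knot with canonical component $C$.
\begin{enumerate}
\item The set $S_K \ssm \Sigma_K$ is finite.
\item If $(\dagger)$ holds, then $\Sigma_K \ssm S_K$ is also finite. Hence $S_K$ is finite if $A_C$ extends, and has positive density if it does not.
\item Condition $(\dagger)$ holds for every hyperbolic two-bridge knot.
\end{enumerate}
\end{thm}

Two limitations should be stated. We do not know whether $(\dagger)$ holds for all hyperbolic knots. Also, the surgeries constructed for (2) are orbifolds, as Rouse's are, so we do not settle \cite[Conj.\ 6.7]{CRS} for manifold surgeries.

Finally, in \S\ref{sec:Examples} we show that Theorem \ref{thm:Main}(1) is strictly stronger than \cite[Thm.\ 1.2]{CRS}.

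\begin{thm}\label{thm:Example}
Let $K = K(49,23)$. Then $\Xirr$ is the canonical component $C$, and every root $w$ is symmetric and gives a smooth point $\chi_w$ of $C$. Nevertheless $A_C$ extends, and $S_K$ is finite.
\end{thm}

In particular, the converse to \cite[Thm.\ 1.2]{CRS} can fail at smooth points. The assumption that the root is simple, which is made in the proof of \cite[Prop.\ 4.5]{CRS}, is therefore needed in the statement of that proposition.

%%%%%%%%%%%%%%%%%%%%
\section{Character curves and their quaternion algebras}\label{sec:CharVars}
%%%%%%%%%%%%%%%%%%%%

In this section we express the ramification of $A_C$ in terms of the order of contact between $C$ and the reducible characters.

\subsection{}\label{ssec:Basics}

For $g \in \Gamma$, let $I_g$ be the trace function of $g$ on $X$. The reducible characters in $\Xirr$ are among the $\chi_w$ with $w$ a root \cite[\S 6]{CCGLS}. Note that $\pm 1$ are not roots.

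Let $C$ be a character curve. The algebra $A_C$ is the $\Q(C)$-span of an absolutely irreducible representation whose character is the generic point of $C$. In \cite{CRS} one works with a geometric component of $C$ over its field of constants, which has the same function field and the same algebra. We use the following facts from \cite[\S\S 2--3]{CRS}.
\begin{itemize}
\item If $I_g^2 - 4$ and $I_{[g,h]} - 2$ are non-zero in $\Q(C)$, they form a Hilbert symbol for $A_C$.
\item The algebra $A_C$ is ramified at a closed point $P$ if and only if its tame symbol $\partial_P A_C \in \Q(P)^*/(\Q(P)^*)^2$ is non-trivial. It extends to an Azumaya algebra over the complement of the ramified points.
\item The algebra $A_C$ is unramified above irreducible characters. If such a character $x$ is a smooth point of $C$, then its residue field is its trace field, and the Brauer class of $A_C$ specializes to that of the quaternion algebra $A_x$ of the corresponding representation.
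\end{itemize}

Let $R = \Hom(\Gamma, \SL_2)$ be the representation scheme over $\Q$, which may be non-reduced. If $C$ is a component of $X$, we define $m_C$ to be the length of the local ring of $R$ at the generic point of the component that dominates $C$. For a hyperbolic knot, $R$ is smooth at a lift of the holonomy \cite[\S 8.8]{Kapovich}, so $m_C = 1$ for the canonical component.

\subsection{}

Let $P \in \wt{C}(\C)$ lie above a reducible character $\chi_w$. Define
\[
n_P = \min_{g, h \in \Gamma} \ord_P (I_{[g,h]} - 2), \qquad i_C(w) = \sum_{P \mapsto \chi_w} n_P,
\]
where the sum is over all points of $\wt{C}(\C)$ above $\chi_w$. The next lemma is a standard argument of Ribet \cite{Ribet}, and $n_P$ is the order of what is called the reducibility ideal in \cite{BC}.

\begin{lem}\label{lem:NormalForm}
Let $x_0 = \mu, x_1, \dots, x_n$ be conjugates of $\mu$ that generate $\Gamma$, and let $\C[[z]]$ be the completed local ring at $P$. There is a representation $\rho : \Gamma \to \SL_2(\C[[z]])$ with traces $I_g$ such that:
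\begin{enumerate}
\item $\rho(\mu)$ is diagonal, and the diagonal entries of each $\rho(x_i)$ reduce to $(w, w^{-1})$ modulo $z$;
\item the least order of the upper right entries of the $\rho(x_i)$ is $0$, and the least order of their lower left entries is $n_P$.
\end{enumerate}
Moreover, $\ord_P(I_{[\mu, g]} - 2) = n_P$ for some $g \in \Gamma$.
\end{lem}

\begin{proof}
Since $A_C$ splits over $\C((z))$, there is an irreducible representation $\rho(g) = \left(\begin{smallmatrix} a_g & b_g \\ c_g & d_g \end{smallmatrix}\right)$ over that field with traces $I_g$. As $w \neq \pm 1$, we can take $\rho(\mu) = \diag(M, M^{-1})$ with $M \in w + z\C[[z]]$. The equations
\[
a_g + d_g = I_g, \qquad M a_g + M^{-1} d_g = I_{\mu g}
\]
show that $a_g$ and $d_g$ lie in $\C[[z]]$ and reduce to the entries of the diagonal representation with character $\chi_w$. This gives (1), and it shows that $b_g c_h = a_{gh} - a_g a_h$ is divisible by $z$.

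Conjugating by a diagonal matrix, we can arrange that the least order of the $b_{x_i}$ is $0$. The least order $\nu$ of the $c_{x_j}$ is then positive and finite. Thus $\rho$ is integral and upper triangular modulo $z^\nu$, so $n_P \geq \nu$. Choose $i$ and $j$ with $\ord b_{x_i} = 0$ and $\ord c_{x_j} = \nu$. Then $\ord(b_g c_g) = \nu$ for one of $g = x_i, x_j, x_i x_j$. Indeed, if this fails for the first two, then $\ord c_{x_i} > \nu$ and $\ord b_{x_j} > 0$, and multiplying the matrices gives the third. Since
\[
I_{[\mu, g]} - 2 = -(M - M^{-1})^2 b_g c_g,
\]
we get $n_P = \nu$ along with the last assertion.
\end{proof}

The following is the tame symbol computation of \cite[\S 4]{CRS}, with the exponent identified.

\begin{prop}\label{prop:Residue}
The algebra $A_C$ can only be ramified above reducible characters. If $P$ lies above $\chi_w$, then $\partial_P A_C$ is the class of $(T(P)^2 - 4)^{n_P}$. Hence $A_C$ is ramified at $P$ if and only if $n_P$ is odd and $w \notin \Q(P)$.
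\end{prop}

\begin{proof}
At an ideal point some $I_g$ has a pole. Then $I_g^2 - 4$ is a non-zero square in the completion of $\Q(C)$, so $A_C$ splits over the completion. This proves the first statement. For the second, use the Hilbert symbol $(T^2 - 4, I_{[\mu,g]} - 2)$ with $g$ as in Lemma \ref{lem:NormalForm}. Its first entry has the non-zero value $(w - w^{-1})^2$ at $P$, which is a square in $\Q(P)$ exactly when $w \in \Q(P)$.
\end{proof}

Let $r_C(w)$ be the number of points of $\wt{C}(\C)$ above $\chi_w$ at which $A_C$ is ramified.

\begin{cor}\label{cor:Count}
If $w$ is not symmetric then $r_C(w) = 0$. If $w$ is symmetric then $r_C(w) \equiv i_C(w) \pmod 2$.
\end{cor}

\begin{proof}
Each $\Q(P)$ contains $F = \Q(w + w^{-1})$, which gives the first statement. The group $\Gal(\Qb/F)$ permutes the points above $\chi_w$ and preserves $n_P$. If $w$ is symmetric and $w \in \Q(P)$, the orbit of $P$ has even size $[\Q(P) : F]$. Such points therefore make an even contribution to $i_C(w)$. Any other point is ramified exactly when $n_P$ is odd.
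\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Intersection numbers at reducible characters}\label{sec:Intersection}
%%%%%%%%%%%%%%%%%%%%

This section is devoted to the main technical result of the paper.

\begin{thm}\label{thm:Cycle}
For any knot $K$ there are integers $a_C \geq 0$, indexed by the character curves and almost all zero, with the following properties.
\begin{enumerate}
\item If $C$ is a component of $X$ and contains a reducible character, then $a_C = m_C$.
\item For every root $w$, we have $\sum_C a_C\, i_C(w) \geq m(w)$.
\item For every symmetric root $w$, we have $\sum_C a_C\, i_C(w) \equiv m(w) \pmod 2$.
\end{enumerate}
\end{thm}

We describe representations by means of a braid, as in \cite{Lin, HK, Liu}. In place of the transverse perturbations used there, we blow up the reducible locus and take a localized top Chern class, which keeps everything defined over $\Q$. Blow-ups of this kind are used to construct virtual cycles in Donaldson--Thomas theory; compare \cite{KLS}.

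\subsection{Equations}

Write $K$ as the closure of a braid on $n + 1 \geq 2$ strands. This gives words $y_0, \dots, y_n$ in the free group on $x_0, \dots, x_n$, each conjugate to a generator, such that
\begin{equation}\label{eq:Artin}
y_0 y_1 \cdots y_n = x_0 x_1 \cdots x_n
\end{equation}
and $\Gamma = \langle x_0, \dots, x_n \mid x_i = y_i,\ 1 \le i \le n \rangle$. We take $\mu = x_0$.

Let $B = \Spec \Q[M^{\pm 1}, s^{-1}]$, where $s = M - M^{-1}$. Put $x_0 = \diag(M, M^{-1})$ and, for $1 \le i \le n$,
\begin{equation}\label{eq:Chart}
\begin{aligned}
x_i = x(b_i, c_i) &= \begin{pmatrix} 1 & b_i \\ c_i & 1 \end{pmatrix} x_0 \begin{pmatrix} 1 & b_i \\ c_i & 1 \end{pmatrix}^{-1} \\
&= \frac{1}{1 - b_i c_i} \begin{pmatrix} M - M^{-1} b_i c_i & -s b_i \\ s c_i & M^{-1} - M b_i c_i \end{pmatrix}.
\end{aligned}
\end{equation}
Then $(b_i, c_i)$ are coordinates on the open subset of the conjugacy class of $x_0$ where the upper left entry is not $M^{-1}$. We regard $b = (b_i)$ and $c = (c_i)$ as column vectors.

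Grade the ring $\Lambda = \cO(B)[b, c]$ by $\deg b_i = 1$ and $\deg c_i = -1$. Its degree zero part $\Lambda_0$ is generated over $\cO(B)$ by the products $b_i c_j$. There is an involution
\[
\iota : (M, b, c) \mapsto (M^{-1}, c, b),
\]
whose action on functions we denote by a bar. It conjugates each $x_i$ by $\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. Without changing notation, we will invert finitely many elements of $\Lambda_0$, together with their images under $\iota$. Each will restrict to a unit of $\cO(B)$ at $b = c = 0$. The first of these are the $1 - b_i c_i$.

We have $y_i = h x_0 h^{-1}$ for a matrix $h$ whose entries have degrees $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ and which is a power of $x_0$ at $b = c = 0$. After inverting $h_{11}$ and $h_{22}$, we get $y_i = x(h_{12}/h_{22}, h_{21}/h_{11})$. We can therefore write
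\[
y_i = x(b_i + f_i,\ c_i + \bar{f}_i) \qquad (1 \le i \le n),
\]
with $f_i \in \Lambda$ of degree $1$. The relations of $\Gamma$ become $f = \bar{f} = 0$.

At $c = 0$ we have $f = Jb$ for a matrix $J$ over $\cO(B)$. There $x_i$ acts on the line by $\xi \mapsto M^2 \xi + (1 - M^2) b_i$, with $b_0 = 0$. The translation part is a crossed homomorphism, so $J$ is the matrix of Fox derivatives $(\partial y_i / \partial x_j - \delta_{ij})_{1 \le i,j \le n}$ evaluated at $t = M^2$. This is an Alexander matrix with the column of a meridian deleted, and so
\begin{equation}\label{eq:Alexander}
\det J = \pm M^{2j} \Delta_K(M^2) \quad \text{for some } j \in \Z.
\end{equation}

The $2n$ equations satisfy one relation, which is non-degenerate in the following sense.

\begin{lem}\label{lem:Relation}
There are a vector $u \in \Lambda^n$ with entries of degree $-1$ and a matrix $U \in \GL_n(\Lambda_0)$ such that
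\[
f\tp u + \bar{f}\tp \bar{u} = 0, \qquad u \equiv Uc \pmod{(f, \bar{f})}.
\]
\end{lem}

\begin{proof}
Take new variables $b', c'$, put $x_i' = x(b_i', c_i')$, and consider
\[
\Theta = \tr\big( x_0 x_1 \cdots x_n (x_1' \cdots x_n')^{-1} \big) - (M + M^{-1}).
\]
This function has degree $0$, is invariant under $\iota$, and vanishes on the diagonal $(b', c') = (b, c)$. Taking homogeneous parts and averaging over $\iota$, we can write
\[
\Theta = (b' - b)\tp u' + (c' - c)\tp \bar{u}'
\]
with $u'$ of degree $-1$. Let $u$ be obtained from $u'$ by substituting $b' = b + f$ and $c' = c + \bar{f}$. By \eqref{eq:Artin}, this substitution turns $\Theta$ into $\tr y_0 - \tr x_0 = 0$. This proves the first identity.

Modulo $(f, \bar{f})$, the entry $u_i$ equals the value of $\partial \Theta / \partial b_i'$ on the diagonal, which is
\begin{equation}\label{eq:Derivative}
-\tr\Big( x_0\, p_i\, \frac{\partial x_i}{\partial b_i}\, x_i^{-1} p_i^{-1} \Big), \qquad p_i = x_1 \cdots x_{i-1}.
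\end{equation}
This has degree $-1$, so it equals $\sum_j U_{ij} c_j$ for some $U_{ij} \in \Lambda_0$. The value of $U_{ij}$ at $b = c = 0$ is the coefficient of $c_j$ in \eqref{eq:Derivative} at $b = 0$. It vanishes for $j > i$. To find it for $j = i$, set all the coordinates $b_j, c_j$ other than $c_i$ equal to zero. Then $p_i$ commutes with $x_0$, and
\[
\frac{\partial x_i}{\partial b_i} = s \begin{pmatrix} c_i & -1 \\ c_i^2 & -c_i \end{pmatrix}, \qquad x_i^{-1} x_0 = \begin{pmatrix} 1 & 0 \\ -sMc_i & 1 \end{pmatrix}.
\]
Thus \eqref{eq:Derivative} becomes $-Ms^2 c_i$. It follows that $\det U$ restricts to the unit $(-Ms^2)^n$, and we may invert it.
\end{proof}

\subsection{Blowing up}

Consider the total space of the line bundle $\cO(-1,-1)$ over $B \times \PP^{n-1} \times \PP^{n-1}$. Let $\beta$ and $\gamma$ be homogeneous coordinates on the two projective spaces and $\tau$ be the fiber coordinate, and set $b_i c_j = \tau \beta_i \gamma_j$. Let $Z$ be the open subset on which the functions inverted above do not vanish. Then $Z$ is smooth of dimension $2n$, and it contains the divisor
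\[
\cE = \{\tau = 0\} = B \times \PP^{n-1} \times \PP^{n-1}, \qquad \cO(\cE) = \cO(-1,-1).
\]
The involution $\iota$ acts on $Z$ by inverting $M$ and exchanging $\beta$ and $\gamma$.

An element $\phi \in \Lambda$ of degree $1$ defines the section $\phi(\beta, \tau\gamma)$ of $\cO(1,0)$. An element $\phi$ of degree $-1$ defines the section $\phi(\tau\beta, \gamma)$ of $\cO(0,1)$. In this way $(f, \bar{f})$ defines a section $\sigma$ of
\[
\cG = \cO(1,0)^{\oplus n} \oplus \cO(0,1)^{\oplus n},
\]
and $(u, \bar{u})$ defines a map $\theta : \cG \to \cO(1,1)$. Both are $\iota$-equivariant. Dividing the first identity of Lemma \ref{lem:Relation} by $\tau$ gives $\theta(\sigma) = 0$.

Let $V \subset Z$ be the zero scheme of $\sigma$. Under either of the two substitutions, $f$ and $\bar{f}$ vanish on $V$. Lemma \ref{lem:Relation} therefore gives
\begin{equation}\label{eq:Theta}
\theta(\xi, \eta) = \xi\tp U \gamma + \eta\tp \bar{U} \beta \quad \text{on } V.
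\end{equation}
In particular $\theta$ is surjective on a neighborhood of $V$. On that neighborhood, $\sigma$ is a section of the vector bundle $\cN = \ker \theta$, which has rank $2n - 1$.

The normal cone $C_V Z$ has pure dimension $2n$ and is embedded in $\cN|_V \subset \cG|_V$. Its intersection with the zero section of $\cN|_V$ is the localized top Chern class
\[
\mathbf{Z}(\sigma) \in \mathrm{CH}_1(V).
\]
Recall from \cite[Prop.\ 14.1]{Fulton} that this construction commutes with Gysin pullback along a morphism of smooth varieties, and that it gives the fundamental cycle of the zero scheme when that scheme has the expected dimension.

We will compare $\cN$ with the bundle
\[
\cN_0 = \{ (\xi, \eta) \in \cG : \xi\tp \gamma = \eta\tp \beta \}.
\]
Each $Q \in \Mat_n$ gives a section $(Q\beta, Q\tp \gamma)$ of $\cN_0$. These sections generate $\cN_0$, since for non-zero $\beta$ and $\gamma$ the linear map $Q \mapsto (Q\beta, Q\tp\gamma)$ has rank $2n - 1$.

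\begin{lem}\label{lem:Effective}
The class $\mathbf{Z}(\sigma)$ is represented by an effective $1$-cycle $\alpha$ on $V$ that is defined over $\Q$ and invariant under $\iota$. A one-dimensional component of $V$ appears in $\alpha$ with its multiplicity in the scheme $V$.
\end{lem}

\begin{proof}
By \eqref{eq:Theta}, the map $(\xi, \eta) \mapsto (U\tp \xi, -\bar{U}\tp \eta)$ identifies $\cN|_V$ with $\cN_0|_V$. Hence $\cN|_V$ is generated by global sections. Since $s$ is a unit with $\bar{s} = -s$, every section has the form $\kappa_1 + s\kappa_2$ with $\kappa_1$ and $\kappa_2$ invariant. Thus $\cN|_V$ is generated by a finite-dimensional $\Q$-vector space $W$ of invariant sections.

The evaluation map $W \times V \to \cN|_V$ is a surjection of vector bundles, so the preimage of $C_V Z$ has dimension $\dim W + 1$. For a general $\kappa \in W$, the scheme $\kappa^{-1}(C_V Z)$ therefore has dimension at most one. The intersection of $C_V Z$ with the section $\kappa$ is then proper, and it is a well-defined effective cycle $\alpha$ \cite[\S 7.1]{Fulton}. It is invariant because $\kappa$ and $C_V Z$ are. It represents $\mathbf{Z}(\sigma)$ because all sections of a vector bundle induce the same Gysin map \cite[Cor.\ 6.5]{Fulton}. Near the generic point of a one-dimensional component of $V$, the section $\sigma$ of $\cN$ is regular. There $C_V Z = \cN|_V$, and so $\alpha = [V]$.
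\end{proof}

\subsection{The degree on the exceptional divisor}

On $\cE$ we have $\sigma = (J\beta, \bar{J}\gamma)$. By \eqref{eq:Alexander}, after extending scalars to $\C$ the scheme $V \cap \cE$ is supported on the projective fibers $\cE_w = \{M = w\} \cap \cE$, with $w$ a root. The intersection class $\alpha \cdot \cE \in \mathrm{CH}_0(V \cap \cE)$ thus has a degree $(\alpha \cdot \cE)_w$ at each root.

\begin{lem}\label{lem:Degree}
For every root $w$, we have $(\alpha \cdot \cE)_w = m(w)$.
\end{lem}

\begin{proof}
We have $\alpha \cdot \cE = \mathbf{Z}(\sigma|_\cE)$. Write $u = U_0 c$ at $b = 0$, so that $\theta(\xi, \eta) = \xi\tp U_0 \gamma + \eta\tp \bar{U}_0 \beta$ on $\cE$. The linear part of the congruence in Lemma \ref{lem:Relation} shows that $U_0$ differs from an invertible matrix by a left multiple of $\bar{J}$. At $M = w$, it follows that $U_0$ is injective on $\ker \bar{J}$, and likewise $\bar{U}_0$ is injective on $\ker J$. Consequently, for a general $Y \in \Mat_n(\C)$ both
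\[
U_1 = U_0 + Y\bar{J} \quad \text{and} \quad U_2 = \bar{U}_0 - Y\tp J
\]
are invertible on a Zariski neighborhood $B'$ of $w$. We take $B'$ to contain no other root, and work over $B'$.

Define $\theta'(\xi, \eta) = \xi\tp U_1 \gamma + \eta\tp U_2 \beta$. The two new terms cancel on $(J\beta, \bar{J}\gamma)$, so $\theta'(\sigma|_\cE) = 0$. Also $\theta' = \theta$ on the scheme $V \cap \cE$. The localized class depends only on the normal cone inside $\cG|_{V \cap \cE}$ and on the subbundle containing it. We may therefore compute it using $\ker \theta'$.

The identity $\theta'(\sigma|_\cE) = 0$ says that $U_1\tp J = -\bar{J}\tp U_2$. Call this matrix $H$. The automorphism $(\xi, \eta) \mapsto (U_1\tp \xi, -U_2\tp \eta)$ of $\cG$ carries $\ker \theta'$ to $\cN_0$ and $\sigma|_\cE$ to $(H\beta, H\tp\gamma)$. This is the pullback along $H : B' \to \Mat_n$ of the universal section $(Q\beta, Q\tp\gamma)$ of $\cN_0$ over $\Mat_n \times \PP^{n-1} \times \PP^{n-1}$.

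The zero scheme $I$ of the universal section is a vector bundle over $\PP^{n-1} \times \PP^{n-1}$, and it has the expected dimension $n^2 - 1$. Hence $\mathbf{Z}(\sigma|_\cE) = H^![I]$. The projection from $I$ to $\Mat_n$ is proper, and it is birational onto the hypersurface $\det Q = 0$. Since Gysin maps commute with proper pushforward \cite[Thm.\ 6.2, Prop.\ 6.6]{Fulton}, the degree of $H^![I]$ is
\[
\ord_w \det H = \ord_w \det J = m(w). \qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:Cycle}}

Write $\alpha = \alpha' + \alpha''$, where $\alpha''$ consists of the components contained in $\cE$. Over $\Qb$, let $d_1(w)$ and $d_2(w)$ be the degrees of $\cO(1,0)$ and $\cO(0,1)$ on the part of $\alpha''$ lying in $\cE_w$. These are non-negative because $\alpha$ is effective. Since $\cO(\cE) = \cO(-1,-1)$, Lemma \ref{lem:Degree} gives
\begin{equation}\label{eq:Key}
(\alpha' \cdot \cE)_w = m(w) + d_1(w) + d_2(w).
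\end{equation}
Invariance under $\iota$ gives $d_2(w) = d_1(w^{-1})$. If $w$ is symmetric, then $d_1(w^{-1}) = d_1(w)$, as $\alpha$ is defined over $\Q$. Thus the right side of \eqref{eq:Key} is always at least $m(w)$, and it is congruent to $m(w)$ modulo $2$ for symmetric $w$. It remains to interpret the left side on $X$.

Let $X_B$ be the variety of pairs $(\chi, M) \in X \times B$ with $T(\chi) = M + M^{-1}$. It is an \'etale double cover of $X \ssm \{T^2 = 4\}$. Traces of words in the $x_i$ lie in $\Lambda_0$, so they define an $\iota$-equivariant morphism $\varphi : V_{\mathrm{red}} \to X_B$. This sends $V \cap \cE_w$ to $(\chi_w, w)$.

A geometric point of $V \ssm \cE$ is a representation of the form \eqref{eq:Chart} with $b \neq 0$ and $c \neq 0$, taken up to conjugation by diagonal matrices. Such a representation preserves neither eigenline of $x_0$. It is therefore irreducible, and is determined up to diagonal conjugation by its character and $M$. Hence $\varphi$ is injective on the geometric points of $V \ssm \cE$, and it maps each component of $\alpha'$ birationally to a curve in $X_B$. Taking closures, we obtain an invariant effective cycle on $X_B$. This is the pullback of a cycle $\sum a_C [C]$ of character curves, which defines the integers $a_C$.

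The points $P \in \wt{C}(\C)$ above $\chi_w$ correspond bijectively to the branches at $(\chi_w, w)$ of the preimage of $C$ in $X_B$. Given $P$, take $\rho$ as in Lemma \ref{lem:NormalForm}. By part (1) of that lemma, $\rho(x_i) = x(b_i, c_i)$, where $b_i, c_i \in \C[[z]]$ are unit multiples of the off-diagonal entries. By part (2), the formulas
\[
\beta = b, \qquad \gamma = z^{-n_P} c, \qquad \tau = z^{n_P}
\]
define a $\C[[z]]$-point of $V$. It lifts the given branch, is centered on $\cE_w$, and meets $\cE$ with multiplicity $n_P$. When $a_C > 0$, injectivity of $\varphi$ shows that it is a branch of the corresponding component of $\alpha'$. Conversely, every branch of $\alpha'$ centered on $\cE_w$ maps to a branch at $(\chi_w, w)$. Therefore
\[
(\alpha' \cdot \cE)_w = \sum_C a_C\, i_C(w),
\]
which proves (2) and (3).

Now let $C$ be a component of $X$ containing a reducible character. The lift just constructed shows that a curve in $V \ssm \cE$ dominates $C$, and by injectivity of $\varphi$ this curve is a component of $V \ssm \cE$. By Lemma \ref{lem:Effective}, $a_C$ is its multiplicity in $V$. The scheme
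\[
V' = \{ f = \bar{f} = 0,\ b \neq 0,\ c \neq 0 \} \subset \Spec \Lambda
\]
is a $\mathbb{G}_m$-torsor over $V \ssm \cE$. It is also open in the scheme of pairs $(\rho, M) \in R \times B$ with $\rho(\mu) = \diag(M, M^{-1})$. The map $\SL_2 \times B \to \SL_2$ given by $(g, M) \mapsto g x_0 g^{-1}$ is smooth, so by base change the conjugation map $\SL_2 \times V' \to R$ is smooth. Smooth morphisms preserve multiplicities of components, and so $a_C = m_C$. This proves (1). \qed

%%%%%%%%%%%%%%%%%%%%
\section{Azumaya algebras and Theorems \ref{thm:Main}, \ref{thm:AllKnots} and \ref{thm:Reciprocity}}\label{sec:Proofs}
%%%%%%%%%%%%%%%%%%%%

We now combine Theorem \ref{thm:Cycle} with the computations of \S\ref{sec:CharVars}.

\subsection{Proof of Theorem \ref{thm:Main}}

We begin with (3). By hypothesis, no character curve other than $C$ passes through $\chi_w$. Theorem \ref{thm:Cycle}(2) then shows that $C$ does, and so $a_C = m_C = 1$. Corollary \ref{cor:Count} and Theorem \ref{thm:Cycle}(3) give
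\[
r_C(w) \equiv i_C(w) \equiv m(w) \pmod 2.
\]
Part (2) follows, since there (3) applies to every symmetric root and $r_C(w) = 0$.

For (1), it suffices by Proposition \ref{prop:Residue} and Corollary \ref{cor:Count} to show that $r_C(w) = 0$ when $w$ is symmetric and $\chi_w \in C$. As $\Xirr$ is unibranch at $\chi_w$, no other component passes through $\chi_w$, and exactly one point of $\wt{C}(\C)$ lies above it. So $r_C(w) \le 1$, while $r_C(w)$ is even by (3) and (FM). \qed

\subsection{Proof of Theorem \ref{thm:AllKnots}}

Since $m(w) \geq 1$, Theorem \ref{thm:Cycle}(2) gives a character curve with $i_C(w) > 0$. This is (1). Under the hypotheses of (2), Theorem \ref{thm:Cycle}(3) gives a character curve with $i_C(w)$ odd, and then $r_C(w)$ is odd by Corollary \ref{cor:Count}. \qed

\begin{rem}
Suppose that $|w| = 1$ and $m(w)$ is odd. Then $w$ is symmetric, and for a curve with $r_C(w)$ odd, complex conjugation fixes one of the ramified points $P$ above $\chi_w$. Along the real arc through $P$, the function $T^2 - 4$ is negative and $I_{[\mu,g]} - 2$ changes sign. One side therefore consists of $\SU(2)$ characters and the other of $\SL_2(\R)$ characters. This recovers the existence of such deformations at roots of odd order, proved in \cite{Herald, HK} and \cite{Liu} respectively.
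\end{rem}

\subsection{Proof of Theorem \ref{thm:Reciprocity}}

By hypothesis, the character curves are the components of $\Xirr$, and $T$ is non-constant on each. Let $\epsilon \in \Br(\Q(T))$ be the difference of the two sides.

The residue of a corestriction at a closed point of $\mathbb{A}^1_\Q$ is the product of the norms of the residues at the points above it \cite[\S 1.4]{CTS}. By Proposition \ref{prop:Residue}, $\epsilon$ is thus unramified on $\mathbb{A}^1_\Q$ away from the points $T = w + w^{-1}$ with $w$ a root. At such a point $\delta_K$ vanishes to order $m(w)$, and the residue of $\epsilon$ is the class of
\[
\big( (w - w^{-1})^2 \big)^{\sum_C m_C i_C(w) - m(w)}
\]
modulo squares in $\Q(w + w^{-1})^*$. If $w$ is not symmetric, the base is a square. If $w$ is symmetric, the exponent is even by Theorem \ref{thm:Cycle}. Therefore $\epsilon \in \Br(\mathbb{A}^1_\Q) = \Br(\Q)$.

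Each $A_C$ has a Hilbert symbol $(T^2 - 4, h)$, whose corestriction is the symbol formed from $T^2 - 4$ and the norm of $h$. Since $T^2 - 4$ is a square in $\Q((1/T))$, the class $\epsilon$ vanishes over that field. The map $\Br(\Q) \to \Br(\Q((1/T)))$ is injective, so $\epsilon = 0$. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Dehn surgeries and Theorem \ref{thm:Dehn}}\label{sec:Dehn}
%%%%%%%%%%%%%%%%%%%%

In this section $K$ is hyperbolic and $C$ is its canonical component. The field $k_N$ and the algebra $A_N$ are those of a representation $\Gamma \to \SL_2(\C)$ lifting the holonomy of $N$, and they do not depend on the lift. As in Rouse's work \cite{Rouse1, Rouse2}, orbifold surgeries are useful because they lie in irreducible fibers over roots of unity. Our method is to construct an $\ell$-adic point of such a fiber near a ramified point of $\wt{C}$, with a slope adapted to $\ell$.

\subsection{The eigenvalue curve}\label{ssec:Eigen}

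The two lifts of the complete holonomy differ by the sign character of $\Gamma$, and twisting by this character changes none of our statements. Take the lift whose character $\chi_0$ has $T = 2$. The longitude $\lambda$ has trace $-2$ there \cite{Calegari}. Let $\mathfrak{C}$ be the geometric component of $C$ through $\chi_0$, and $k \subset \Qb \subset \C$ its field of definition. Let $D$ be the smooth projective curve over $k$ with function field $k(\mathfrak{C})(M)$, where $M + M^{-1} = T$. The eigenvalue of $\lambda$ on the $M$-eigenline of $\mu$ is the function
\[
L = \frac{I_{\mu\lambda} - M^{-1} I_\lambda}{M - M^{-1}}.
\]
The involution of $D$ over $\mathfrak{C}$ inverts $M$ and $L$.

We use Thurston's Dehn surgery theorem in the following form \cite{Thurston, NZ}, \cite[App.\ B]{BP}. The point $\chi_0$ is smooth, with local coordinate $T - 2$. In particular $D$ is geometrically irreducible and has a single point $x_\infty$ above $\chi_0$. Near it, $M = e^{u/2}$ and $L = -e^{v/2}$, where $u$ is a local coordinate, $u$ and $v$ vanish at $x_\infty$, and $dv/du$ is not real at $x_\infty$. For all but finitely many $(p,q) \in \Z^2$, the $(p,q)$ surgery is hyperbolic and its character comes from a solution of $pu + qv = 2\pi i$.

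For coprime $p$ and $q$, put
\[
\psi_{p,q} = M^p (-L)^q.
\]
For large $d$, the $(dp, dq)$ surgery then comes from a point of $D$ at which $\psi_{p,q} = e^{\pi i/d}$.

The forms $dM/M$ and $dL/L$ are linearly independent over $\C$. Indeed, a constant ratio between them would be rational, by comparing residues, and this is false at $x_\infty$. It follows that the divisors of $M$ and $L$ are linearly independent.

\subsection{Choosing a slope}

We need the following result \cite[Cor.\ 1]{DZ}.

\begin{thm}[Dvornicich--Zannier]\label{thm:DZ}
Let $k^c$ be the field obtained by adjoining all roots of unity to a number field $k$. Suppose that $G \in k^c[x,y]$ has positive degree in $y$, and that $G(x^j, y)$ is irreducible over $k^c$ for all $j \geq 1$. Then $G(\zeta, y)$ is irreducible over $k^c$ for all but finitely many roots of unity $\zeta$.
\end{thm}

\begin{cor}\label{cor:Orbit}
If $\psi \in k(D)^*$ is not a proper power in $\Qb(D)$, then $\psi^{-1}(\zeta)$ is a single orbit of $\Gal(\Qb/k^c)$ for all but finitely many roots of unity $\zeta$.
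\end{cor}

\begin{proof}
Choose a plane model $G(\psi, y) = 0$ of $D$ over $k$. By Kummer theory, $\Qb(D)$ and $\Qb(\psi^{1/j})$ are linearly disjoint over $\Qb(\psi)$, so $G(x^j, y)$ is absolutely irreducible. For all but finitely many $\zeta$, the function $y$ identifies $\psi^{-1}(\zeta)$ with the set of roots of $G(\zeta, y)$. Now apply Theorem \ref{thm:DZ}.
\end{proof}

\begin{lem}\label{lem:Slope}
Assume $(\dagger)$. Let $\mathfrak{p}$ be a prime of $\Qb$ above an odd prime $\ell$, and let $w \in \Qb$ be a unit at $\mathfrak{p}$. There are coprime integers $p, q$ and an integer $d_0 \geq 1$ prime to $\ell$ such that $\psi_{p,q}$ is not a proper power in $\Qb(D)$ and
\[
(-1)^q w^p \equiv e^{\pi i/d_0} \pmod{\mathfrak{p}}.
\]
\end{lem}

\begin{proof}
For a prime $e$, let $H_e \subset \F_e^2$ be the subspace of those $(p,q)$ for which $M^p L^q$ is an $e$-th power in $\Qb(D)$. It is a proper subspace by $(\dagger)$. It is zero for almost all $e$, because the divisors of $M$ and $L$ are independent. The function $\psi_{p,q}$ is not a proper power exactly when $(p,q)$ avoids every $H_e$.

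Let $r$ be the order of $w$ modulo $\mathfrak{p}$. The element $(-1)^q w^p$ has even order modulo $\mathfrak{p}$ in each of the following cases: $r$ is odd and $q$ is odd; $r \equiv 2 \pmod 4$ and $p + q$ is odd; $4 \mid r$ and $p$ is odd. Whatever $r$ is, this allows two of the three non-zero elements of $\F_2^2$, and at least one of the two is not in $H_2$.

Let $n_0$ be a common multiple of $2r$ and of the primes $e$ with $H_e \neq 0$. Every unimodular vector modulo $n_0$ lifts to a coprime pair of integers. Hence there is a coprime pair $(p_0, q_0)$ avoiding every $H_e$ for which $(-1)^{q_0} w^{p_0}$ has even order $2d_0$ modulo $\mathfrak{p}$. This order divides $n_0$ and is prime to $\ell$. The reduction of $e^{\pi i/d_0}$ has the same order, so it is the $a$-th power of this element for some $a$ prime to $n_0$. Any coprime pair $(p,q) \equiv a(p_0, q_0) \pmod{n_0}$ has the required properties.
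\end{proof}

\subsection{Proof of Theorem \ref{thm:Dehn}}

We take the three parts in order.

\begin{proof}[Proof of (1)]
For a suitable even integer $n_0$, the curve $\wt{C}$ has a projective model over $\Z[1/n_0]$ on which $A_C$ extends to an Azumaya algebra away from the closures of the ramified points. Enlarging $n_0$, we can assume that the closure of each ramified point $P$ is $\Spec \cO_{\Q(P)}[1/n_0]$, and that $T$ is regular and $T^2 - 4$ is invertible along it.

Only finitely many surgeries have no character on $C$, and $C$ has finitely many singular points. These exceptions contribute finitely many primes to $S_K$. So let $x$ be an irreducible character that is a smooth closed point of $C$, and let $F$ be the completion of its trace field at a prime above $\ell$, where $\ell \nmid n_0$ and $\ell \notin \Sigma_K$. Then $x$ extends to an $\cO_F$-point of the model.

If this point avoids the closures of the ramified points, then the class of $A_x \otimes F$ comes from $\Br(\cO_F) = 0$. Otherwise it meets the closure of some $P$ at a prime of $\Q(P)$ above $\ell$. That prime splits in $\Q(P)(w)$, so $T(x)^2 - 4$ reduces to a non-zero square and is a square in $F$. In both cases $A_x \otimes F$ splits.
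\end{proof}

\begin{proof}[Proof of (2)]
Fix a ramified closed point $P$, lying above $\chi_w$. The geometric components of $\wt{C}$ are conjugate, so we can regard $P$ as a $\Qb$-point of the one corresponding to $\mathfrak{C}$. Put $F_0 = \Q(P) \subset \Qb$ and $E_0 = F_0(w)$. By Proposition \ref{prop:Residue}, $E_0/F_0$ is quadratic and $n_P$ is odd.

Choose a local parameter $z \in \Q(C)$ at $P$. The trace functions have expansions in $F_0[[z]]$. With $g$ as in Lemma \ref{lem:NormalForm}, we have
\[
I_{[\mu,g]} - 2 = z^{n_P} h(z), \qquad h(0) \neq 0.
\]
At a point of $D$ above $P$, we also have expansions $M = w + \cdots$ and $L = 1 + \cdots$ in $E_0[[z]]$. The non-trivial automorphism of $E_0/F_0$, acting on coefficients, inverts these two series.

By Eisenstein's theorem, the coefficients of an algebraic power series are integral away from finitely many primes. After discarding finitely many $\ell$, we may therefore assume that:
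\begin{itemize}
\item $\ell$ is odd and unramified in $E_0$;
\item the expansions of $M^{\pm 1}$, $L^{\pm 1}$, $h^{\pm 1}$, $(T^2 - 4)^{\pm 1}$, and of a finite set of generators of $\Q[C]$, have $\ell$-integral coefficients;
\item the expansions of $dM/M$ and $dL/L$ remain linearly independent modulo each prime above $\ell$.
\end{itemize}
Suppose that a prime of $F_0$ above $\ell$ is inert in $E_0$. We will show that $\ell \in S_K$. Fix an embedding $\Qb \subset \Qb_\ell$ inducing this prime, and let $F \subset E$ be the completions of $F_0 \subset E_0$. Take $p$, $q$ and $d_0$ from Lemma \ref{lem:Slope}, and put $\psi = \psi_{p,q}$. Since $p$ and $q$ are coprime, the last assumption shows that $\psi \in \cO_E[[z]]$ is non-constant modulo $\ell$.

Let $r \geq 1$ satisfy $\ell^r \equiv 1 \pmod{2d_0}$, and set
\[
d = d_0 \ell^r, \qquad \zeta = e^{\pi i/d}, \qquad \omega = e^{\pi i/d_0}.
\]
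Then $\zeta = \omega\zeta'$ with $\zeta'$ a primitive $\ell^r$-th root of unity. Also $\omega$ is the Teichm\"uller representative of $\psi(0) = (-1)^q w^p$. In particular $\omega$ lies in $E$ and is inverted by the non-trivial automorphism of $E/F$.

The extension $E' = E(\zeta')$ of $E$ is totally ramified of degree $\ell^{r-1}(\ell - 1) \geq 2$. Extend the automorphism of $E/F$ to an involution $\jmath$ of $E'$ that inverts $\zeta'$, and let $F'$ be its fixed field. Since $\jmath$ acts non-trivially on the residue field, $E'/F'$ is unramified and $F'$ has the same residue field as $F$.

The series $\psi - \zeta \in \cO_{E'}[[z]]$ has non-zero reduction, and its constant term
\[
(\psi(0) - \omega) + \omega(1 - \zeta')
\]
is a uniformizer of $E'$. Its Weierstrass polynomial is therefore an Eisenstein polynomial. Moreover
\[
\jmath(\psi - \zeta) = \psi^{-1} - \zeta^{-1} = -(\psi\zeta)^{-1}(\psi - \zeta)
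\]
is a unit multiple of $\psi - \zeta$. By uniqueness, the Weierstrass polynomial has coefficients in $F'$, and it is Eisenstein over $F'$ as well. Let $z_0$ be a root. Then $z_0$ is a uniformizer of $F'' = F'(z_0)$, which again has the same residue field as $F$.

Consider the $\Qb$-subalgebra of $\Qb(D)$ generated by the trace functions, $M^{\pm 1}$ and $L^{\pm 1}$. Evaluation at $z_0$ is a homomorphism from this algebra to $\Qb_\ell$. It kills the non-zero function $\psi - \zeta$, so it takes values in $\Qb$ and comes from a point $x \in D(\Qb)$ with $\psi(x) = \zeta$. The trace field of $x$ lies in $F''$, and
\[
A_x \otimes F'' \cong \left( \frac{T(x)^2 - 4\, ,\, z_0^{n_P} h(z_0)}{F''} \right).
\]
The first entry is a unit congruent to $(w - w^{-1})^2$, which is not a square in the residue field. The second entry has odd valuation. Thus this is a division algebra, and $A_x$ ramifies at a prime above $\ell$.

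Now take $r$ large. The $(dp, dq)$ surgery $N$ is hyperbolic and comes from a point of $\psi^{-1}(\zeta)$. By Corollary \ref{cor:Orbit}, that point is Galois conjugate to $x$. Hence $A_N$ ramifies at a prime above $\ell$, and $\ell \in S_K$. Since there are finitely many ramified points $P$, this proves (2).
\end{proof}

For the last part, recall from Riley \cite{Riley72, Riley84} that for a two-bridge knot $\Xirr$ is a plane curve $\Phi(T, u) = 0$. Here $\Phi \in \Z[T^2, u]$ has leading coefficient $\pm 1$ in $u$, and $\Phi(\pm 2, u)$ has no repeated roots.

\begin{proof}[Proof of (3)]
These facts imply that $T$ has a pole at every ideal point, and that every zero of $T^2 - 4$ on $\wt{C}$ is simple. Suppose that $M = \nu^e$ with $\nu \in \C(D)$ and $e \geq 2$, and normalize so that $\nu(x_\infty) = 1$. The involution of $D$ sends $\nu$ to a constant multiple of $\nu^{-1}$. It fixes $x_\infty$, so the constant is $1$. Thus $y = \nu + \nu^{-1}$ is a non-constant function on $\mathfrak{C}$, and
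\[
T^2 - 4 = (y^2 - 4) \prod_{j=1}^{e-1} \big( y - 2\cos(j\pi/e) \big)^2
\]
has a multiple zero. This contradiction shows that $M$ is not a proper power.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:Examples}
%%%%%%%%%%%%%%%%%%%%

We finish with the two knots from the introduction.

\subsection{Twist knots}

For a hyperbolic twist knot, $\Xirr$ is irreducible \cite{MPV} and the roots are simple, so $A_C$ extends exactly when $(\star)$ holds. The twist knots satisfying $(\star)$ are listed in \cite[Thm.\ 6.1(3)]{CRS}. Theorem \ref{thm:Dehn} now gives the following sharpening of the main result of \cite{Rouse2}.

\begin{cor}
Let $K$ be the twist knot with $j \geq 2$ half twists. If $j$ is even and $j/2$ is a square or a product of two consecutive integers, then $S_K$ is finite. In all other cases $S_K$ has positive density.
\end{cor}

For $5_2$, the reducible characters on $C$ are the smooth points with $T^2 = 7/2$. Hence $\Q(P) = \Q(\sqrt{14})$ and $\Q(P)(w) = \Q(\sqrt{-2}, \sqrt{-7})$. Up to a finite set, $S_K$ therefore consists of the primes with
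\[
\ell \equiv 5, 7 \pmod 8 \quad \text{and} \quad \ell \equiv 3, 5, 6 \pmod 7.
\]
This set has density $1/4$. It contains the primes $5$, $13$ and $181$ found experimentally in \cite[\S 1]{CRS}.

\subsection{The proof of Theorem \ref{thm:Example}}

The two-bridge knot $K(49,23)$ is not a torus knot, so it is hyperbolic. Its group is $\langle x, y \mid Wx = yW \rangle$, where $W = x^{\epsilon_1} y^{\epsilon_2} \cdots y^{\epsilon_{48}}$ and $\epsilon_i = (-1)^{\lfloor 23i/49 \rfloor}$. With $g = xyx^{-1}y^{-1}$, this word is
\[
W = g^4 x^{-1} g^{-4} y^{-1} g^4 yx.
\]
Following \cite{Riley84}, put $t = M^2$ and substitute
\[
x = \begin{pmatrix} t & 1 \\ 0 & 1 \end{pmatrix}, \qquad y = \begin{pmatrix} t & 0 \\ -tu & 1 \end{pmatrix}.
\]
Then $\Phi = W_{11} + (1 - t) W_{12}$, which has degree $24$ in $u$. Here $I_{xy^{-1}} = 2 + u$, the reducible characters lie on $u = 0$, and the value of $\Phi$ at $u = 0$ is $\Delta_K(t)$.

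Write $v = T^2 - 4 = t - 2 + t^{-1}$. We have
\[
g = \begin{pmatrix} 1 - u(v + 1) + u^2 & 1 - t + u \\ u(1 - t^{-1} + u) & 1 + u \end{pmatrix}, \qquad \tr g = 2 + u(u - v).
\]
By the Cayley--Hamilton theorem, $g^{\pm 4} = a + b(g^{\pm 1} - 1)$ for scalars with $a \equiv 1 - 6vu$ and $b \equiv 4 - 10vu$ modulo $u^2$. Substituting this into $W$ and expanding modulo $u^2$ gives
\begin{align*}
\Phi &\equiv a^3 + a^2 b\, (v - u)(v + 1 - 3u) + ab^2\, uv(1 - 4v - 2v^2) + b^3\, uv^2 \\
&\equiv (1 + 2v)^2 - (4 + 18v + 58v^2 + 90v^3)\, u.
\end{align*}
Thus $\Delta_K(t) = (2t - 3 + 2t^{-1})^2$, which satisfies (FM). The roots are non-real and lie on the unit circle, so they are all symmetric. The reducible characters on $\Xirr$ are the points with $u = 0$ and $v = -1/2$. At these points $\partial\Phi/\partial u = 7/4$, so they are smooth.

It remains to show that $\Phi$ is irreducible over $\Q$. The $24$ binary dihedral characters have $T = 0$ and $I_{xy^{-1}} = 2\cos(2\pi j/49)$, so
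\[
\Phi(0, u) = \prod_{j=1}^{24} \big( u + 2 - 2\cos(2\pi j/49) \big).
\]
Each monic irreducible factor of this polynomial over $\Q$ has constant term $7$. Let $\Phi_1 \in \Z[T, u]$ be a non-constant factor of $\Phi$. It has positive degree and leading coefficient $\pm 1$ in $u$, and so $7$ divides $\Phi_1(0,0)$. On the other hand, $\Phi_1(2,0)$ divides $\Phi(2,0) = 1$. Hence $\Phi_1(T, 0)$ is a non-constant factor of $(2T^2 - 7)^2$, and $\Phi_1$ vanishes at both reducible characters. Since $\partial\Phi/\partial u \neq 0$ there, $\Phi$ has only one irreducible factor.

Therefore $\Xirr = C$. Theorem \ref{thm:Main}(1) shows that $A_C$ extends, and Theorem \ref{thm:Dehn}(1) shows that $S_K$ is finite. \qed

\end{document}
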